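\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\numberwithin{equation}{section}

\begin{document}

\title[Lower bounds on the Nusselt number]{Almost sure lower bounds on the Nusselt number in weakly forced Rayleigh--B\'enard convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

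\begin{abstract}
We study two-dimensional Rayleigh--B\'enard convection at infinite Prandtl number between free-slip plates, with additive noise of amplitude $0<\sigma\le1$ in the temperature equation. For a noise on a single horizontal wavenumber, F\"oldes and Park recently bounded the expected Nusselt number below by $c(\sigma^3\Ra)^{7/192}$. For the same noise, we prove that, almost surely and for every initial temperature,
\[
 \Nu\ge c\Bigl(\frac{\Ra}{\log^{12}(\Ra/\sigma)}\Bigr)^{1/13}.
\]
If the noise also reaches higher horizontal wavenumbers, the exponent $1/13$ improves to $1/5$. Finitely many forced modes suffice. The conjectured exponent $1/3$ is not attained.

The proof compares two solutions whose noises differ by a small drift. While both dissipate little, the difference of their velocities solves an almost symmetric Volterra equation and grows exponentially. The nonlinearity therefore has to be small only in comparison with a growth rate, and not in comparison with the noise.
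\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A layer of fluid that is heated strongly enough from below overturns, and the motion carries more heat across the layer than conduction would. The ratio of the total heat flux to the conductive one, averaged over long times, is the Nusselt number $\Nu$. The strength of the heating is measured by the Rayleigh number $\Ra$. At infinite Prandtl number one expects $\Nu\sim\Ra^{1/3}$. This law is predicted by the marginal stability argument of Malkus \cite{Mal54} and, for free-slip plates, by the asymptotics of steady rolls \cite{JZ87,CC09}.

Most rigorous results are upper bounds. For no-slip plates, $\Nu\le C\Ra^{1/3}$ was proved up to logarithms in \cite{CD99,DOR06,OS11} and without them in \cite{CM25}. For free-slip plates, the exponent $5/12$ of \cite{WD11,WD12} was very recently lowered to $2/5$ \cite{DJLW26}. Upper bounds for a model with a stochastic velocity field are given in \cite{FLN26}.

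A lower bound cannot hold for all solutions of the deterministic equations, because the state of rest has $\Nu=1$. One must either assume some form of stability, as in \cite{WDCK22}, or add noise. F\"oldes and Park \cite{FP26} took the second route. For a noise of amplitude $\sigma$ on the first horizontal wavenumber, they proved that the expected Nusselt number satisfies
\begin{equation}\label{eq:FP}
 \underline{\Nu}-1\ge c(\sigma^3\Ra)^{7/192}\qquad\text{if}\qquad\sigma^3\Ra\ge C(1+\log(1/\sigma))^{192/7}.
\end{equation}
To our knowledge, this is the only unconditional lower bound that grows with $\Ra$. We improve it as follows.

\begin{theorem}[Main result (informal)]
Let $\Ra_\sigma\coloneqq\Ra/\log^{12}(\Ra/\sigma)$. For the noise of \cite{FP26}, almost surely $\Nu\ge c\,\Ra_\sigma^{1/13}$. For a noise that acts on horizontal wavenumbers up to $\Ra^{1/5}$, almost surely $\Nu\ge c\,\Ra_\sigma^{1/5}$.
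\end{theorem}

For the same noise, the exponent rises from $7/192\approx0.036$ to $1/13\approx0.077$, and the amplitude enters only through its logarithm. The bound \eqref{eq:FP} needs $\sigma\ge\Ra^{-1/3}$, whereas ours is nontrivial down to $\sigma=\exp(-c\Ra^{1/12})$. The conclusion holds pathwise, with no assumption of ergodicity. It also covers noise on finitely many modes and noise in the horizontal mean, which are excluded in \cite[Remark~1.5]{FP26}.

We take the overall plan from \cite{FP26}: show that, with a definite probability, the solution leaves the states of low dissipation within a short time, by using a linearization that is frozen at the initial time and symmetric for the inner product given by the heat flux. The argument of \cite{FP26} follows one solution and needs the nonlinear terms to be smaller than the noise. This is what produces the power of $\sigma$. We follow two solutions with the same initial value, whose noises differ by a small deterministic drift. Their laws are close, but the noise cancels in the equation for their difference. We show that the difference grows exponentially as long as both solutions have low dissipation. The amplitude $\sigma$ then determines only how long we must wait. Logarithmic exit times from an unstable equilibrium are classical \cite{Kif81}; see \cite{BR24} for related results on stochastic PDEs.

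Three further ingredients give the exponents. First, we freeze the whole initial temperature, and not only its horizontal mean. The linearization is then described by the quadratic form of Rayleigh--Taylor stability theory \cite[Chapter~X]{Cha61}, whose antisymmetric part is controlled by the velocity alone. Second, as in the upper bounds \cite{CD99,OS11}, we use the maximum principle, in a version that tolerates the noise. Third, we use test fields adapted to the plates. At dissipation $\beta$, they raise the growth rate $c\Ra\,\beta^{-4}$ of \cite{FP26} to $c\Ra\,\beta^{-3}$ on the first wavenumber, and to $c\Ra\,\beta^{-1}$ when higher wavenumbers are available.

\subsection{The main result}

On $D\coloneqq(\R/L\mathbb Z)\times(0,1)$, with coordinates $(x,z)$, we consider
\begin{equation}\label{eq:system}
\begin{aligned}
 &{-}\Delta u+\nabla p=\Ra\,T\mathbf e_z,\qquad\operatorname{div}u=0,\\
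 &dT+u\cdot\nabla T\,dt=\Delta T\,dt+d\W,\qquad\W(t)\coloneqq\sum_m\zeta_mW^m_t,
\end{aligned}
\end{equation}
where the $W^m$ are independent standard Brownian motions. We impose $T=1$ at $z=0$, $T=0$ at $z=1$, $u_2=\partial_zu_1=0$ on both plates, and $\int_Du_1=0$. With $\Delta$ the Dirichlet Laplacian, we assume that
\begin{equation}\label{eq:trace}
 \sum_m\norm{(-\Delta)^{5/8}\zeta_m}_{L^2(D)}^2\le S
\end{equation}
for a fixed $S>0$. Let $k_0\coloneqq2\pi/L$. We say that the noise \emph{forces the mode $(k,n)$ with amplitude at least $\sigma$} if one of the $\zeta_m$ equals $s\cos(kx)\sin(n\pi z)$ with $s\ge\sigma$. The heat transport and its long-time averages are
\[
 \mathcal N(T)\coloneqq\frac1L\int_D(u_2T-\partial_zT),\qquad
 \Nu\coloneqq\liminf_{t\to\infty}\frac1t\int_0^t\mathcal N(T(s))\,ds,\qquad
 \underline{\Nu}\coloneqq\liminf_{t\to\infty}\frac1t\,\E\int_0^t\mathcal N(T(s))\,ds.
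\]
Since $\mathcal N\ge1$, by \eqref{eq:flux} below, Fatou's lemma gives $\underline{\Nu}\ge\E\,\Nu$.

\begin{theorem}\label{thm:main}
There is $c>0$, depending only on $L$ and $S$, with the following property. Let $\Ra\ge3$ and $0<\sigma\le1$, and let $J\ge0$ be an integer. Suppose that the noise satisfies \eqref{eq:trace} and forces the modes
\[
 (2^jk_0,n),\qquad0\le j\le J,\quad1\le n\le\Ra^{1/4},
\]
with amplitude at least $\sigma$. Then, for every initial temperature in $L^2(D)$, almost surely,
\begin{equation}\label{eq:main}
 \Nu\ge c\min\bigl\{(2^{8J}\Ra_\sigma)^{1/13},\ \Ra_\sigma^{1/5}\bigr\},\qquad\Ra_\sigma\coloneqq\frac{\Ra}{\log^{12}(\Ra/\sigma)}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:examples}
Let $\Ra\ge3$ and $0<\sigma\le1$. For every initial temperature in $L^2(D)$, the following bounds hold almost surely, with $c>0$ depending only on $L$. They also hold for $\underline{\Nu}$.
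\begin{enumerate}[label=(\roman*)]
\item For the noise of \cite{FP26}, that is, $\zeta_n=\sigma C_Lk_0(k_0^2+n^2\pi^2)^{-1}\cos(k_0x)\sin(n\pi z)$ with a normalizing constant $C_L$, we have $\Nu\ge c\,\Ra_\sigma^{1/13}$.
\item For $\zeta_{k,n}=\sigma(k^2+n^2\pi^2)^{-2}\cos(kx)\sin(n\pi z)$, with $k\in\{k_0,2k_0,3k_0,\dots\}$ and $n\ge1$, we have $\Nu\ge c\,\Ra_\sigma^{1/5}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both noises satisfy \eqref{eq:trace} with $S=S(L)$. Take $J=0$ in (i), and $\Ra^{1/5}\le2^J<2\Ra^{1/5}$ in (ii). The required modes are forced with amplitude at least $c\sigma/\Ra$, and replacing $\sigma$ by this number changes $\log(\Ra/\sigma)$ by a bounded factor. If $\Ra_\sigma<1$, the claims follow from $\Nu\ge1$.
\end{proof}

Under the condition in \eqref{eq:FP} with $C$ large, part (i) gives $\underline{\Nu}-1\ge c\,\Ra^{1/13}(\log\Ra)^{-12/13}$. It therefore contains \eqref{eq:FP}.

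\begin{remark}
We do not prove $\Nu\gtrsim\Ra^{1/3}$, and we do not know whether the factor $\log(1/\sigma)$ can be removed. The following heuristic, which is not used below, explains where the method stops. A plume of size $\ell$ with temperature contrast of order one strains the fluid at the rate $\Ra\,\ell$ and contributes $\Ra\,\ell^4$ to $\Nu$. An instability with rate $\Ra\,\ell$ can be frozen only if such plumes are absent, that is, if $\Nu\ll\Ra\,\ell^4$. The available values $\ell=\Nu^{-3}$ and $\ell=\Nu^{-1}$ give the exponents $1/13$ and $1/5$. To go further, one would have to treat flows that already contain plumes.
\end{remark}

Section~\ref{sec:tools} contains two abstract lemmas, and Section~\ref{sec:system} collects estimates for \eqref{eq:system}. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from an escape estimate, Proposition~\ref{prop:escape}. The drift is constructed in Section~\ref{sec:drift}, and the escape estimate is proved in Section~\ref{sec:escape}. The remaining technical proofs are in Section~\ref{sec:technical}.

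\subsection{Conventions and notation}

We write $\norm\cdot_p$ for the norm of $L^p(D)$, and $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(D)$. Elements of $H^1_0$ vanish on the plates. With $\nabla^\perp\coloneqq(-\partial_z,\partial_x)$, let
\[
 V\coloneqq\{\nabla^\perp\phi:\phi\in H^2\cap H^1_0\},\qquad\langle v,w\rangle\coloneqq(\nabla v,\nabla w),\qquad\norm w_V\coloneqq\norm{\nabla w}.
\]
Thus $V$ consists of the divergence-free $H^1$ fields that are tangent to the plates and satisfy $\int_Dw_1=0$.

The Dirichlet eigenfunctions $e=\cos(kx)\sin(n\pi z)$ and $e=\sin(kx)\sin(n\pi z)$ have \emph{frequency} $(k^2+n^2\pi^2)^{1/2}$. The fields $\nabla^\perp e$ form an orthogonal basis of $V$. Let $P_{\le M}$ be the projection of $V$ onto frequencies at most $M$, and let $P_\mu\coloneqq P_{\le\mu}-P_{\le\mu/2}$ for $\mu\in\{4,8,16,\dots\}$. For $M\ge2$, Parseval's identity and the Cauchy--Schwarz inequality give
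\begin{equation}\label{eq:bernstein}
\begin{gathered}
 \norm w_\infty\le C(\log M)^{1/2}\norm w_V,\qquad\norm{\nabla w}_\infty+\norm{\nabla^2w}\le CM\norm w_V\qquad\text{if }P_{\le M}w=w,\\
 \norm w\le M^{-1}\norm w_V\qquad\text{if }P_{\le M}w=0.
\end{gathered}
\end{equation}
By \emph{reflection} we mean the extension to the torus $(\R/L\mathbb Z)\times(\R/2\mathbb Z)$ in which scalars and vertical components are odd in $z$, and horizontal components are even. The constants $c,C>0$ depend only on $L$ and $S$, and may change from line to line.

\section{Two abstract lemmas}\label{sec:tools}

\subsection{Growth in a perturbed Volterra equation}

The first lemma shows that one unstable direction of a symmetric operator forces growth, even if other directions are much more unstable and there is no spectral gap. The proof uses the forward and backward representations of the Lyapunov--Perron method (see \cite{Cop78}).

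\begin{lemma}\label{lem:volterra}
Let $A$ be a symmetric operator on a finite-dimensional real Hilbert space $H$, with operator norm at most $\Lambda$. Let $y_0\in H$ satisfy $\abs{y_0}=1$ and $\langle Ay_0,y_0\rangle\ge\lambda>0$. Let $0<\tau\le1$, assume that $\Gamma\coloneqq\lambda\tau/2\ge1$, and set $m\coloneqq2+\log_2(\Lambda/\lambda)$. Suppose that $y\in C([0,\tau];H)$ satisfies
\begin{equation}\label{eq:volterra}
 y(t)=ty_0+A\int_0^ty(s)\,ds+e(t),\qquad\abs{e(t)}\le\varepsilon\tau^{-1/2}\bigl(t^{3/2}+\norm y_{L^2(0,t;H)}\bigr),
\end{equation}
where $160\,\varepsilon\,\Gamma m^{1/2}\le1$. Then $\norm y_{L^2(0,\tau;H)}\ge e^\Gamma/(40\Lambda^4)$.
\end{lemma}

\begin{proof}
Eigenvalues below $\lambda/2$ contribute at most $\lambda/2$ to $\langle Ay_0,y_0\rangle$. The others lie in at most $m$ intervals $[\rho,2\rho)$ with $\lambda/2\le\rho\le\Lambda$. Hence, for one such $\rho$, the spectral projection $\Pi$ of $[\rho,2\rho)$ satisfies
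\begin{equation}\label{eq:p}
 p^2\coloneqq\abs{\Pi y_0}^2\ge\frac\lambda{4m\rho}=\frac{\tau'}{2m\tau},\qquad\text{where }\tau'\coloneqq\frac\Gamma\rho\le\tau.
\end{equation}
Let $\eta(t)\coloneqq\int_0^ty$ and $g(t)\coloneqq ty_0+e(t)$, so that $y=\eta'=A\eta+g$. Write
\[
 \norm h_\rho\coloneqq\norm{e^{-\rho t}h}_{L^2(0,\tau';H)},\qquad E\coloneqq e^{-\Gamma}\abs{\eta(\tau')}.
\]
For the component along an eigenvector with eigenvalue $a$, we use
\begin{equation}\label{eq:LP}
 \eta_a(t)=\begin{cases}\int_0^te^{a(t-s)}g_a(s)\,ds&\text{if }a<\rho,\\[1ex]
 e^{-a(\tau'-t)}\eta_a(\tau')-\int_t^{\tau'}e^{-a(s-t)}g_a(s)\,ds&\text{if }a\ge\rho.\end{cases}
\end{equation}
After multiplication by $e^{-\rho t}$, both integrals are convolutions with the kernel $e^{-\abs{a-\rho}r}$, $0\le r\le\tau'$. Its $L^1$ norm is at most $\min\{\tau',\abs{a-\rho}^{-1}\}$, and $\abs a\min\{\tau',\abs{a-\rho}^{-1}\}\le\Gamma+1$. By Young's inequality,
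\[
 \norm y_\rho\le\norm g_\rho+\norm{A\eta}_\rho\le3\Gamma\norm g_\rho+\Lambda E.
\]
Let $X\coloneqq\rho^{-3/2}+\norm y_\rho$. Direct integration gives $\norm{ty_0}_\rho\le\rho^{-3/2}$ and $\norm e_\rho\le\varepsilon(\rho\tau)^{-1/2}X\le\varepsilon X$. Since $3\Gamma\varepsilon\le\frac12$, we conclude that $X\le8\Gamma\rho^{-3/2}+2\Lambda E$.

Now set $t=0$ in the second line of \eqref{eq:LP}. This gives $\abs{\int_0^{\tau'}e^{-sA}\Pi g(s)\,ds}\le E$. For $a\in[\rho,2\rho)$, we have $\int_0^{\tau'}se^{-as}\,ds\ge\rho^{-2}\int_0^1se^{-2s}\,ds\ge(7\rho^2)^{-1}$. Since $\Lambda\ge\lambda\ge2$, it follows that
\[
 \frac p{7\rho^2}\le(\tau')^{1/2}\norm e_\rho+E\le\frac{8\varepsilon\Gamma}{\rho^2}\Bigl(\frac{\tau'}\tau\Bigr)^{1/2}+2\Lambda E\le\frac p{14\rho^2}+2\Lambda E,
\]
where the last step uses \eqref{eq:p} and the assumption on $\varepsilon$. Finally, $m\le\Lambda$, so that $p^2\ge(2\Lambda^2)^{-1}$, and $E\le e^{-\Gamma}\norm y_{L^2(0,\tau;H)}$. The claim follows.
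\end{proof}

\subsection{From short times to long times}

The upper and lower densities of a set $I\subset[0,\infty)$ are the upper and lower limits of $\abs{I\cap[0,t]}/t$ as $t\to\infty$.

\begin{lemma}\label{lem:density}
Let $h>0$, and let $E_t\in\mathcal F_{t+h}$ be events such that $(t,\omega)\mapsto\mathbf 1_{E_t}(\omega)$ is measurable and $\PP(E_t\mid\mathcal F_t)\le p$ for every $t\ge0$. Then, almost surely, $\{t:\omega\in E_t\}$ has upper density at most $p$.
\end{lemma}

\begin{proof}
The variable $X_i\coloneqq h^{-1}\int_{ih}^{(i+1)h}\mathbf 1_{E_t}\,dt$ is $\mathcal F_{(i+2)h}$-measurable, and $\E(X_i\mid\mathcal F_{ih})\le p$. Along even $i$, and also along odd $i$, the variables $X_i-\E(X_i\mid\mathcal F_{ih})$ are bounded martingale differences. Their averages therefore tend to $0$ almost surely.
\end{proof}

\section{Infinite Prandtl number convection}\label{sec:system}

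\subsection{The velocity and the notion of a solution}

The velocity generated by $T\in L^2(D)$ is the element $u[T]\in V$ with
\begin{equation}\label{eq:stokes}
 \langle u[T],w\rangle=\Ra\,(T,w_2)\qquad\text{for all }w\in V.
\end{equation}
After reflection, $u[T]=\nabla^\perp\psi$ with $\Delta^2\psi=-\Ra\,\partial_xT$. In particular, functions of $z$ alone generate no velocity. For $\theta\coloneqq T-(1-z)$ and $u=u[T]$, we have
\begin{equation}\label{eq:flux}
 \mathcal N(T)=1+\frac1L(u_2,\theta)=1+\frac{\norm u_V^2}{L\,\Ra}.
\end{equation}
We measure the dissipation by
\[
 Q(T)\coloneqq\Ra^{-1}\norm u_V^2+\norm{\nabla T}^2=(u_2,\theta)+L+\norm{\nabla\theta}^2,
\]
and set $Q(T)\coloneqq\infty$ if $\theta\notin H^1_0$.

\begin{lemma}\label{lem:velocity}
For $\Ra\ge3$ and $u=u[T]$,
\[
 \norm u_\infty\le C\bigl(Q(T)\,\Ra\log\Ra\bigr)^{1/2},\qquad\norm{\nabla u}_\infty\le C\bigl(\Ra\,\norm T_\infty\norm u_V\bigr)^{1/2}.
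\]
\end{lemma}

\begin{proof}
For the first estimate, apply \eqref{eq:bernstein} to $P_{\le\Ra}u$. The remainder is bounded in $L^\infty$ by $C\Ra^{-1}\norm{\nabla^2u}\le C\norm\theta\le CQ(T)^{1/2}$.

For the second estimate, reflect. The map $T\mapsto\Ra^{-1}\nabla u$ is a Fourier multiplier that is smooth away from the origin and homogeneous of degree $-1$. Its smooth Littlewood--Paley piece at frequency $\mu$ has a kernel of $L^1$ norm at most $C/\mu$. Together with Bernstein's inequality, this bounds the corresponding piece of $\nabla u$ in $L^\infty$ by $C\min\{\mu\norm u_V,\Ra\norm T_\infty/\mu\}$. Now sum over dyadic $\mu$.
\end{proof}

For every initial value in $L^2(D)$, the system \eqref{eq:system} has a unique adapted variational solution with $\theta\in C([0,t];L^2)\cap L^2(0,t;H^1_0)$ for all $t$, and the solutions form a time-homogeneous Markov process. This is \cite[Theorem~5.1.3]{LR15}. Its hypotheses are verified in \cite[Appendix~A]{FP26}, where the noise enters only through $\sum_m\norm{\zeta_m}^2<\infty$. For $g\in H^1_0$, the solution satisfies
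\begin{equation}\label{eq:weak}
 (T(s)-T(0),g)=\int_0^s\bigl[(T,u\cdot\nabla g)-(\nabla T,\nabla g)\bigr]\,dr+(\W(s),g).
\end{equation}

\subsection{Long-time bounds}

Fix $F\in C^2(\R)$ with $F=0$ on $[0,1]$, $0\le F''\le1$, and $F''=1$ outside $[-1,2]$. Let $G\coloneqq F'$. Then $\abs{s-G(s)}\le2$ for all $s$, and $G(T)\in H^1_0$ whenever $\theta\in H^1_0$. The function $G(T)$ measures the failure of the maximum principle.

\begin{lemma}\label{lem:budgets}
Almost surely, there is a finite $C_\omega$ such that, for all $t\ge0$,
\[
 \int_0^tQ(T)\,ds\le C\int_0^t\mathcal N(T)\,ds+C_\omega,\qquad\int_0^t\norm{\nabla G(T)}^2\,ds\le St+C_\omega.
\]
\end{lemma}

\begin{proof}
We apply It\^o's formula for variational solutions (see \cite[Section~3]{Kry13}) to $\frac12\norm\theta^2$ and to $\int_DF(T)$. The advection terms vanish, and we obtain
\begin{align*}
 \tfrac12\norm{\theta(t)}^2+\int_0^t\norm{\nabla\theta}^2\,ds&=\tfrac12\norm{\theta(0)}^2+\int_0^t(u_2,\theta)\,ds+\frac t2\sum_m\norm{\zeta_m}^2+\int_0^t(\theta,d\W),\\
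 \int_DF(T(t))+\int_0^t\!\!\int_DF''(T)\abs{\nabla T}^2\,ds&=\int_DF(T(0))+\frac12\sum_m\int_0^t\!\!\int_DF''(T)\zeta_m^2\,ds+\int_0^t(G(T),d\W).
\end{align*}
Both It\^o corrections are at most $St/2$, and $\abs{\nabla G(T)}^2\le F''(T)\abs{\nabla T}^2$. By Poincar\'e's inequality, the two stochastic integrals have quadratic variations at most $S\int_0^t\norm{\nabla\theta}^2\,ds$ and $S\int_0^t\norm{\nabla G(T)}^2\,ds$. Every continuous local martingale $\mathcal M$ satisfies $\sup_t(\mathcal M_t-(2S)^{-1}\langle\mathcal M\rangle_t)<\infty$ almost surely. Hence the stochastic integrals can be absorbed into the left sides. This proves the second estimate, and the first follows from \eqref{eq:flux} and $\mathcal N\ge1$.
\end{proof}

\subsection{The Rayleigh--Taylor form}

Displacing the fluid by $\eta\in V$ changes $T$, to first order, by $-\eta\cdot\nabla T$. By \eqref{eq:stokes}, the resulting velocity, tested against $w\in V$, is
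\begin{equation}\label{eq:form}
 a_T(\eta,w)\coloneqq\Ra\,(T,\eta\cdot\nabla w_2),\qquad\abs{a_T(\eta,w)}\le\Ra\,\norm T_\infty\norm\eta\,\norm w_V.
\end{equation}
This form is almost symmetric when the fluid moves slowly.

\begin{lemma}\label{lem:swap}
Let $M,\mu\ge2$. Let $\eta\in P_{\le M}V$ with $\norm\eta_V\le1$, and let $w\in V$ with $\norm{\nabla^iw}\le C\mu^{i-1}$ for $i=0,1,2$. Then
\[
 \abs{a_T(\eta,w)-a_T(w,\eta)}\le C(\log M)^{1/2}\max\{M,\mu\}\,\norm{u[T]}_V.
\]
\end{lemma}

\begin{proof}
The bracket $[\eta,w]\coloneqq\eta\cdot\nabla w-w\cdot\nabla\eta$ belongs to $V$. By \eqref{eq:stokes},
\[
 a_T(\eta,w)-a_T(w,\eta)=\Ra\,(T,[\eta,w]_2)=\langle u[T],[\eta,w]\rangle.
\]
Moreover, $\norm{[\eta,w]}_V\le\norm\eta_\infty\norm{\nabla^2w}+2\norm{\nabla\eta}_\infty\norm{\nabla w}+\norm w_\infty\norm{\nabla^2\eta}$. Now use \eqref{eq:bernstein} and Agmon's inequality $\norm w_\infty^2\le C\norm w\norm w_{H^2}\le C$.
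\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of the main theorem}}\label{sec:main}

Since $\Nu\ge1$, we may assume that $\Ra_\sigma\ge1$. We may also assume that $2^J\le\Ra_\sigma^{1/5}$. Otherwise, we replace $J$ by the largest integer with this property, which changes the right side of \eqref{eq:main} by at most a factor $2$. Set
\begin{equation}\label{eq:beta}
 N\coloneqq\log(\Ra/\sigma),\qquad\beta\coloneqq(2^{8J}\Ra_\sigma)^{1/13},\qquad\ell\coloneqq4^J\beta^{-3}.
\end{equation}
Then $2^J\le\beta$, $\ell\le1/\beta$, and $N^{12}\beta=\Ra\,\ell^4$. We have to prove that $\Nu\ge c\beta$. This is trivial for bounded $\beta$, so from now on $\beta$ is larger than a constant depending on $L$ and $S$. Since $\Ra\ge N^{12}\beta^5$, both $\Ra$ and $N$ are then large as well.

Let $c_0=c_0(L)\in(0,1]$ be the constant of Proposition~\ref{prop:drift} below, and define
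\[
 \lambda\coloneqq c_0\Ra\,\ell,\qquad\tau\coloneqq\frac{20N}\lambda,\qquad R\coloneqq\Ra\,\tau,\qquad U\coloneqq(\Ra\,\beta)^{1/2},\qquad\delta\coloneqq U\tau.
\]
Here $\lambda$ is a growth rate, and $U$ and $\delta$ are the velocity and the displacement that dissipation $\beta$ allows during the time $\tau$. Let $M$ be the power of $2$ with $RN^{4/3}\le M<2RN^{4/3}$. From $R=20N/(c_0\ell)$ and $\delta=R(\beta/\Ra)^{1/2}=R\ell^2N^{-6}$, we obtain
\begin{equation}\label{eq:parameters}
 R\delta\le CN^{-4},\qquad N\beta\le N/\ell\le R\le M\le\Ra^{1/4}\le U,\qquad\Ra^{-1}\le\tau\le\tau^{1/2}\le\delta\le1.
\end{equation}

For $t\ge0$, let $Z_t(s)\coloneqq\int_t^se^{(s-r)\Delta}\,d\W(r)$. By \eqref{eq:trace} and the maximal inequality for stochastic convolutions with a contraction semigroup \cite[Theorem~6.10]{DZ14}, we have $\E\sup_{t\le s\le t+2\tau}\norm{(-\Delta)^{5/8}Z_t(s)}^2\le C\tau$. We can therefore fix $C_Z=C_Z(S)$ such that the event
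\[
 B_t\coloneqq\Bigl\{\sup_{t\le s\le t+2\tau}\norm{(-\Delta)^{5/8}Z_t(s)}>C_Z\tau^{1/2}\Bigr\},
\]
which is independent of $\mathcal F_t$, has probability at most $1/20$.

\begin{lemma}\label{lem:sup}
There is $C_K=C_K(L,S)$ such that, with $K\coloneqq C_KN^{1/2}$, the following holds almost surely for all $t\ge0$. If $B_t$ does not occur, $\norm{\nabla G(T(t))}^2\le20S$, and $\int_t^{t+2\tau}Q(T)\,ds\le\beta\tau$, then $\norm{T(s)}_\infty\le K$ for all $s\in[t+\tau,t+2\tau]$.
\end{lemma}

The proof is in Section~\ref{subsec:sup}.

\begin{definition}
A path $T$ is \emph{quiet} on $[t,t+\tau]$ if
\[
 Q(T(t))\le\beta,\qquad\int_t^{t+\tau}Q(T(s))\,ds\le\beta\tau,\qquad\sup_{t\le s\le t+\tau}\norm{T(s)}_\infty\le K.
\]
\end{definition}

\begin{proposition}\label{prop:escape}
For every initial temperature in $L^2(D)$, the solution is quiet on $[0,\tau]$ with probability at most $3/5$.
\end{proposition}

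The proof is in Section~\ref{sec:escape}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Almost surely, the following three sets of times $t$ have upper densities at most $3/5$, $1/20$ and $1/20$, respectively:
\begin{enumerate}[label=(\alph*)]
\item the times for which $T$ is quiet on $[t+\tau,t+2\tau]$, by Proposition~\ref{prop:escape}, the Markov property and Lemma~\ref{lem:density};
\item the times for which $B_t$ occurs, by Lemma~\ref{lem:density};
\item the times with $\norm{\nabla G(T(t))}^2>20S$, by Lemma~\ref{lem:budgets}.
\end{enumerate}
The remaining times have lower density at least $3/10$. By Lemma~\ref{lem:sup}, each of them satisfies
\[
 Q(T(t+\tau))>\beta\qquad\text{or}\qquad\int_t^{t+2\tau}Q(T)\,ds>\beta\tau.
\]
By Markov's inequality and Fubini's theorem, the times $t\le t_1$ with this property have measure at most $3\beta^{-1}\int_0^{t_1+2\tau}Q(T)\,ds$. Hence $\liminf_{t\to\infty}t^{-1}\int_0^tQ(T)\,ds\ge\beta/10$, and Lemma~\ref{lem:budgets} gives $\Nu\ge c\beta$.
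\end{proof}

\section{Constructing the drift}\label{sec:drift}

We show that every state with low thermal dissipation is unstable in a direction that the noise can reach. The constants in this section depend only on $L$.

\begin{proposition}\label{prop:drift}
There are $c_0\in(0,1]$ and $C$ with the following property. Let $1\le2^J\le\beta$, $\ell=4^J\beta^{-3}$, and $Q(T_0)\le\beta$. Then there are $0\le j\le J$ and a linear combination $f$ of the functions $\cos(2^jk_0x)\sin(n\pi z)$, $n\le C\beta$, such that $v_0\coloneqq u[f]$ satisfies
\[
 \norm{v_0}_V=1,\qquad a_{T_0}(v_0,v_0)\ge c_0\Ra\,\ell,\qquad\Ra\,\norm f\le C/\ell.
\]
\end{proposition}

\begin{proof}
In this proof, norms of functions of $z$ are taken on $(0,1)$. Let $\Theta(z)$ be the horizontal mean of $T_0$. Then $\int_0^1(-\Theta')\,dz=1$ and $\norm{\Theta'}\le(\beta/L)^{1/2}$.

\textbf{Vertical profiles.} Let $d(z)\coloneqq\min\{z,1-z\}$. Take a smooth dyadic partition $\sum_{j=0}^Jh_j^2=1$ of $[0,1]$ such that $h_j$ is supported in $\{d\le2^{-j}\}$, $\norm{h_j}^2\ge c2^{-j}$, $\abs{h_j^{(i)}}\le C2^{ij}$ for $i\le4$, and, for $j<J$, $h_j=0$ on $\{d\le2^{-j-2}\}$. For $J=0$, this means $h_0=1$. Let $\kappa\coloneqq\min\{1/8,L/32\}$. Let $0\le\omega\le1$ be a smooth cutoff that vanishes near the plates, equals $1$ on $\{d\ge\kappa/\beta\}$, and satisfies $\abs{\omega^{(i)}}\le C\beta^i$ for $i\le4$. The functions $\tilde g_j\coloneqq\omega h_j$ belong to $C_c^\infty(0,1)$, and $\tilde g_j=h_j$ for $j<J$. For $1\le i\le4$,
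\begin{equation}\label{eq:profiles}
 \norm{\tilde g_j}^2\le C2^{-j},\qquad\norm{\tilde g_j^{(i)}}^2\le C2^{(2i-1)j}\quad(j<J),\qquad\norm{\tilde g_J^{(i)}}^2\le C\beta^{2i-1}.
\end{equation}

Let $g_j$ be the sine series of $\tilde g_j$, truncated to $n\le n_*\coloneqq C_*\beta$. Then $g_j$ also satisfies \eqref{eq:profiles}. The remainder $r_j\coloneqq\tilde g_j-g_j$ satisfies $\norm{r_j}\le\norm{\tilde g_j'}/(\pi n_*)$ and $\norm{r_j}_\infty^2\le2\norm{r_j}\norm{r_j'}\le\norm{\tilde g_j'}^2/n_*$. Also, $\sum_j\norm{\tilde g_j'}\le C\beta^{1/2}$. Thus, for $C_*$ large, $\norm{r_j}_\infty\le1$, $\norm{g_j}^2\ge c2^{-j}$ for $j<J$, and
\[
 \Bigl\lVert1-\sum_jg_j^2\Bigr\rVert\le\Bigl(\frac{2\kappa}\beta\Bigr)^{1/2}+3\sum_j\norm{r_j}\le\frac12\Bigl(\frac L\beta\Bigr)^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:drop}
 \sum_j\int_0^1(-\Theta')g_j^2\,dz\ge\frac12.
\end{equation}

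\textbf{The fields.} With $k_j\coloneqq2^jk_0$, let
\[
 v^j\coloneqq\nabla^\perp\bigl(k_j^{-1}\sin(k_jx)g_j(z)\bigr),\qquad f^j\coloneqq(\Ra\,k_j^2)^{-1}\Delta^2\bigl(\cos(k_jx)g_j(z)\bigr),
\]
so that $v^j=u[f^j]$. A direct computation gives $v^j\cdot\nabla v^j_2=g_jg_j'$, which does not depend on $x$. By \eqref{eq:drop},
\[
 \sum_ja_{T_0}(v^j,v^j)=\frac{L\,\Ra}2\sum_j\int_0^1(-\Theta')g_j^2\,dz\ge\frac{L\,\Ra}4.
\]
On the other hand, $\norm{v^j}_V$ is comparable to $k_j^{-1}\norm{g_j''}+k_j\norm{g_j}$. So $\norm{v^j}_V^2$ is comparable to $2^j$ for $j<J$, and $\norm{v^J}_V^2\le C4^{-J}\beta^3=C/\ell$. Since $2^J\le\beta\le1/\ell$, we get $\sum_j\norm{v^j}_V^2\le C/\ell$. Consequently, there is $j$ with $v^j\ne0$ and $a_{T_0}(v^j,v^j)\ge c_0\Ra\,\ell\,\norm{v^j}_V^2$. We set $f\coloneqq f^j/\norm{v^j}_V$.

It remains to bound $f$. If $j<J$, then \eqref{eq:profiles} gives $\Ra\norm{f^j}\le C2^{3j/2}\le C2^j\norm{v^j}_V$. If $j=J$, then all frequencies of $f^J$ are at most $C\beta$, and Parseval's identity gives $\Ra\norm{f^J}\le C\beta^22^{-J}\norm{v^J}_V$. Both $2^j$ and $\beta^22^{-J}$ are at most $1/\ell$.
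\end{proof}

\section{\texorpdfstring{Proof of Proposition~\ref{prop:escape}}{Proof of the escape estimate}}\label{sec:escape}

We may assume that the initial temperature $T_0$ satisfies $Q(T_0)\le\beta$ and $\norm{T_0}_\infty\le K$, since otherwise no path is quiet. Let $f$ and $v_0$ be given by Proposition~\ref{prop:drift}. By \eqref{eq:parameters}, their frequencies are at most $C\beta\le M\le\Ra^{1/4}$. In particular, $f$ is a combination of forced modes.

Let $T$ solve \eqref{eq:system}, and let $\tilde T$ solve \eqref{eq:system} with $\W(t)$ replaced by $\W(t)+\sigma tf$, both with initial value $T_0$. Let $A$ be the symmetric operator on $H\coloneqq P_{\le M}V$ defined by
\[
 \langle A\eta,w\rangle\coloneqq\tfrac12\bigl(a_{T_0}(\eta,w)+a_{T_0}(w,\eta)\bigr).
\]
Then $v_0\in H$ and $\langle Av_0,v_0\rangle\ge\lambda$. By \eqref{eq:form}, the norm of $A$ is at most $\Ra\,K\le\Ra^2$. The following pathwise estimate is the main step.

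\begin{proposition}\label{prop:difference}
Suppose that $T$ and $\tilde T$ are both quiet on $[0,\tau]$, and that
\begin{equation}\label{eq:Wsmall}
 \sup_{t\le\tau}\norm{\W(t)}^2\le10S\tau.
\end{equation}
Then $y\coloneqq\sigma^{-1}P_{\le M}(u[\tilde T]-u[T])$ satisfies \eqref{eq:volterra} on $[0,\tau]$, with $y_0=v_0$ and $\varepsilon=CN^{-5/3}$.
\end{proposition}

The proof is in Section~\ref{subsec:difference}.

\begin{proof}[Proof of Proposition~\ref{prop:escape}]
Suppose that the hypotheses of Proposition~\ref{prop:difference} hold. We apply Lemma~\ref{lem:volterra} with $\Lambda=\Ra^2$, $\Gamma=10N$ and $m\le CN$. This is allowed because $\varepsilon\Gamma m^{1/2}\le CN^{-1/6}$ and $N$ is large. We obtain
\[
 \norm y_{L^2(0,\tau;V)}\ge\frac{e^{10N}}{40\,\Ra^8}\ge\frac{e^{2N}}{40}.
\]
But both paths are quiet, so $\norm y_{L^2(0,\tau;V)}\le2\sigma^{-1}U\tau^{1/2}\le2e^N$, a contradiction. By Doob's inequality, \eqref{eq:Wsmall} fails with probability at most $1/10$. Therefore
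\begin{equation}\label{eq:notboth}
 \PP(T\text{ is quiet})+\PP(\tilde T\text{ is quiet})\le\frac{11}{10}.
\end{equation}

Since the modes of $f$ are forced with amplitude at least $\sigma$, we can write $\sigma f=\sum_mb_m\zeta_m$ with $\sum_mb_m^2\le C\norm f^2$. Thus $\tilde T$ is the solution driven by the processes $W^m_t+b_mt$. By Proposition~\ref{prop:drift} and \eqref{eq:parameters}, $\norm f\le C\Ra^{-3/4}$. By the Cameron--Martin theorem and Pinsker's inequality, the laws of $(W^m_t)$ and $(W^m_t+b_mt)$ on $[0,\tau]$ are at total variation distance at most $\frac12(\tau\sum_mb_m^2)^{1/2}\le\frac1{10}$. By pathwise uniqueness, the same is true of the laws of $T$ and $\tilde T$. Together with \eqref{eq:notboth}, this gives $2\,\PP(T\text{ is quiet})\le\frac65$.
\end{proof}

\section{Proofs of the technical results}\label{sec:technical}

\subsection{\texorpdfstring{Proof of Lemma~\ref{lem:sup}}{Proof of the pointwise bound}}\label{subsec:sup}

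Let $\Phi_{s,r}$ be the solution operator of $\partial_s+u\cdot\nabla-\Delta$ with zero boundary values. It satisfies
\begin{equation}\label{eq:nash}
 \norm{\Phi_{s,r}g}_\infty\le C(s-r)^{-1/p}\norm g_p,\qquad1\le p\le\infty,
\end{equation}
with $C$ independent of $p$ and $u$. This is Nash's argument \cite{Nas58} (compare \cite[Lemma~3.1]{FKR06}). Indeed, $\Phi_{s,r}$ and its adjoint contract $L^1$ and $L^\infty$, and the drift drops out of the energy identity. The inequality $\norm g^2\le C\norm g_1\norm{\nabla g}$ on $H^1_0$ then gives the bound $C(s-r)^{-1/2}$ from $L^1$ to $L^2$, and duality and interpolation give \eqref{eq:nash}.

Write $Z=Z_t$. The function $T-Z$ solves $(\partial_s+u\cdot\nabla-\Delta)(T-Z)=-u\cdot\nabla Z$, has the boundary values of $T$, and equals $T(t)$ at time $t$. Hence
\[
 T(s)=Z(s)+T^\circ(s)+\Phi_{s,t}G(T(t))-\int_t^s\Phi_{s,r}(u\cdot\nabla Z)(r)\,dr,
\]
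where $T^\circ$ solves the homogeneous equation with the boundary values of $T$ and the initial value $T(t)-G(T(t))$. By the maximum principle, $\abs{T^\circ}\le2$.

Let $s\in[t+\tau,t+2\tau]$ and $p\coloneqq\log\Ra$. Then $\tau^{-1/p}\le e$, by \eqref{eq:parameters}. The two-dimensional Sobolev inequality $\norm g_p\le Cp^{1/2}\norm{\nabla g}$ on $H^1_0$ and \eqref{eq:nash} give $\norm{\Phi_{s,t}G(T(t))}_\infty\le CN^{1/2}$.

Finally, $H^{5/4}$ embeds into $L^\infty\cap W^{1,8/3}$, so $\norm Z_\infty+\norm{\nabla Z}_{8/3}\le C\tau^{1/2}$ on $[t,t+2\tau]$. By \eqref{eq:nash} with $p=8/3$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:velocity}, the integral is bounded in $L^\infty$ by
\[
 C\tau^{1/2}\int_t^s(s-r)^{-3/8}\norm{u(r)}_\infty\,dr\le C\tau^{1/2}\,\tau^{1/8}\,(NU^2\tau)^{1/2}=C\tau^{1/8}N^{1/2}\delta\le CN^{1/2}.
\]
This proves the lemma.\qed

\subsection{Transported test functions}

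To use Lemma~\ref{lem:swap}, we need to know that the vertical component of a field in $V$ stays close to such a component when it is transported.

\begin{lemma}\label{lem:transport}
Let $b\in C([0,t];V)$ with $\int_0^t\norm{\nabla b}_\infty\,ds\le1$. For $w\in V$, let $\varphi$ solve
\begin{equation}\label{eq:adjoint}
 \partial_s\varphi+b\cdot\nabla\varphi+\Delta\varphi=0\quad\text{for }0\le s\le t,\qquad\varphi(t)=w_2,
\end{equation}
with zero boundary values. Then $\norm{\nabla\varphi(s)}\le C\norm w_V$. If $w\in P_\mu V$ and $\norm w_V=1$, then $\varphi(s)=w^\flat_2(s)+\chi(s)$, where $w^\flat(s)\in V$ and
\begin{gather*}
 \norm{\nabla^iw^\flat(s)}\le C\mu^{i-1}\quad(i=0,1,2),\qquad\norm{w^\flat(s)-w}\le C\int_0^t(\norm b_\infty+\mu)\,dr,\\
 \norm{\nabla\chi(s)}_1\le C\int_0^t\norm b_V\,dr.
\end{gather*}
\end{lemma}

\begin{proof}
We reflect and work on the torus, where $b$ is Lipschitz and divergence-free. Write $\mathcal L_b\coloneqq\partial_s+b\cdot\nabla+\Delta$. The backward evolution for $\mathcal L_b$ contracts every $L^q$. If $\mathcal L_bg=h$, then $\mathcal L_b\partial_ig=\partial_ih-\partial_ib\cdot\nabla g$, and Gr\"onwall's inequality gives
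\begin{equation}\label{eq:gradient}
 \norm{\nabla g(s)}_q\le C\norm{\nabla g(t)}_q+C\int_s^t\norm{\nabla h}_q\,dr,\qquad q=1,2.
\end{equation}
This proves the first claim.

Let $b^\mu$ be the mollification of $b$ at scale $1/\mu$ with a radial kernel. It is divergence-free and has the parity of $b$. It satisfies $\norm{\nabla^ib^\mu}_\infty\le C\mu^{i-1}\norm{\nabla b}_\infty$ for $i=1,2,3$, and
\[
 \norm{b^\mu}_\infty+\mu^{-1}\norm{\nabla b^\mu}_\infty\le C\norm b_\infty,\qquad\mu\norm{b-b^\mu}+\norm{\nabla b^\mu}+\mu^{-1}\norm{\nabla^2b^\mu}\le C\norm b_V.
\]
Let $\phi$ solve $\mathcal L_{b^\mu}\phi=0$, where $\phi(t)$ is the stream function of $w$. Then $\phi$ is odd in $z$, so $w^\flat\coloneqq\nabla^\perp\phi\in V$. Energy estimates show that $X\coloneqq\sum_{i=1}^3\mu^{2-i}\norm{\nabla^i\phi}$ satisfies $-X'\le C\norm{\nabla b}_\infty X$. Since $X(t)\le C$, we get $X\le C$ on $[0,t]$, which gives the bounds on $\nabla^iw^\flat$. Next,
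\[
 \norm{\partial_s\nabla\phi}\le\norm{\nabla b^\mu}_\infty\norm{\nabla\phi}+\norm{b^\mu}_\infty\norm{\nabla^2\phi}+C\norm{\nabla^3\phi}\le C(\norm b_\infty+\mu),
\]
which gives the bound on $w^\flat-w$. Finally, $\chi\coloneqq\varphi-\partial_x\phi$ vanishes at time $t$ and satisfies
\[
 \mathcal L_b\chi=h\coloneqq\partial_xb^\mu\cdot\nabla\phi-(b-b^\mu)\cdot\nabla\partial_x\phi.
\]
By the Cauchy--Schwarz inequality,
\[
 \norm{\nabla h}_1\le C\bigl(\norm{\nabla^2b^\mu}\norm{\nabla\phi}+\norm b_V\norm{\nabla^2\phi}+\norm{b-b^\mu}\norm{\nabla^3\phi}\bigr)\le C\norm b_V,
\]
and \eqref{eq:gradient} with $q=1$ completes the proof.
\end{proof}

\subsection{\texorpdfstring{Proof of Proposition~\ref{prop:difference}}{Proof of the difference estimate}}\label{subsec:difference}

Write $u=u[T]$, $\tilde u=u[\tilde T]$ and $v\coloneqq\tilde u-u$. Split $v=v^<+v^>$, where $v^<\coloneqq P_{\le M}v=\sigma y$. We use $K\le CN^{1/2}$ and $\log M\le N$ throughout. Let
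\[
 \UU(s)\coloneqq\Ra^{1/2}\bigl(Q(T(s))+Q(\tilde T(s))\bigr)^{1/2}.
\]
Since both paths are quiet, $\int_0^\tau\UU^2\,ds\le2U^2\tau$. By Lemma~\ref{lem:velocity} and $M\le U$,
\begin{equation}\label{eq:sizes}
\begin{gathered}
 \norm u_V+\norm{\tilde u}_V+\Ra^{1/2}\norm{\nabla T}\le C\UU,\qquad\norm u_\infty+\norm{\tilde u}_\infty\le CN^{1/2}\UU,\\
 \int_0^t(\UU+M)\,ds\le C\delta(t/\tau)^{1/2}.
\end{gathered}
\end{equation}
Lemma~\ref{lem:velocity} and \eqref{eq:parameters} also give
\[
 \int_0^\tau\norm{\nabla\tilde u}_\infty\,ds\le C(\Ra\,KU)^{1/2}\tau=C(KR\delta)^{1/2}\le1,
\]
so Lemma~\ref{lem:transport} applies with $b=\tilde u$. Finally, the nondecreasing function $Y(t)\coloneqq\tau^{-1/2}\norm{v^<}_{L^2(0,t;V)}$ satisfies
\begin{equation}\label{eq:Y}
 \int_0^t\norm{v^<}_V\,ds\le\tau Y(t),\qquad\int_0^t(\UU+U)\norm{v^<}_V\,ds\le C\delta Y(t).
\end{equation}

\textbf{Step 1: the representation formula.} The difference $\xi\coloneqq\tilde T-T$ vanishes on the plates and at time $0$, and solves
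\[
 \partial_s\xi+\tilde u\cdot\nabla\xi-\Delta\xi=-v\cdot\nabla T+\sigma f.
\]
Fix $t\le\tau$ and $w\in V$ with $\norm w_V=1$, and let $\varphi$ solve \eqref{eq:adjoint} with $b=\tilde u$. Pairing the two equations and using \eqref{eq:stokes}, we obtain
\[
 \langle v(t),w\rangle=\Ra\,(\xi(t),w_2)=\Ra\int_0^t\bigl[(T,v\cdot\nabla\varphi)+\sigma(f,\varphi)\bigr]\,ds.
\]
We have $\Ra(f,w_2)=\langle v_0,w\rangle$, and $\norm{\nabla f}\le M\norm f$, and $\Ra\norm f\le C/\ell\le CR$. Hence, by \eqref{eq:adjoint} and \eqref{eq:sizes},
\[
 \abs{\Ra(f,\varphi(s))-\langle v_0,w\rangle}=\Ra\,\Bigl\lvert\int_s^t\bigl[(f,\tilde u\cdot\nabla\varphi)-(\nabla f,\nabla\varphi)\bigr]\,dr\Bigr\rvert\le CN^{1/2}R\delta\,(t/\tau)^{1/2}.
\]
Also, $\abs{(T,v^>\cdot\nabla\varphi)}\le CK\norm{v^>}$. Define
\[
 \mathcal B_s(\eta)\coloneqq\Ra\,(T(s),\eta\cdot\nabla\varphi(s)),\qquad I(t)\coloneqq N^{1/2}R\delta\,\sigma t^{3/2}\tau^{-1/2},\qquad\mathcal H(t)\coloneqq\Ra\,K\int_0^t\norm{v^>}\,ds.
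\]
We have shown that
\begin{equation}\label{eq:representation}
 \Bigl\lvert\langle v(t),w\rangle-\sigma t\langle v_0,w\rangle-\int_0^t\mathcal B_s(v^<(s))\,ds\Bigr\rvert\le C\bigl(I(t)+\mathcal H(t)\bigr).
\end{equation}

\textbf{Step 2: the kernel.} Let $w\in P_\mu V$ and $\eta\in P_{\le M}V$ have norm one in $V$. We claim that
\begin{align}
 \abs{\mathcal B_s(\eta)-\langle A\eta,w\rangle}&\le C\bigl(N\Ra\,\delta+N^{1/2}M(\UU(s)+U)\bigr)&&\text{if }\mu\le M,\label{eq:low}\\
 \abs{\mathcal B_s(\eta)}&\le C\min\bigl\{N\Ra\,\delta+\Ra\,K/\mu+N^{1/2}\mu\,\UU(s),\ \Ra\,K\bigr\}&&\text{if }\mu>M.\label{eq:high}
\end{align}
The bound $C\Ra\,K$ follows from $\norm{\nabla\varphi}\le C$. By Lemma~\ref{lem:transport}, \eqref{eq:bernstein} and \eqref{eq:sizes},
\begin{equation}\label{eq:flat}
 \abs{\mathcal B_s(\eta)-a_{T(s)}(\eta,w^\flat)}\le\Ra\,K\norm\eta_\infty\norm{\nabla\chi}_1\le CN\Ra\,\delta.
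\end{equation}
If $\mu>M$, Lemma~\ref{lem:swap} replaces $a_{T(s)}(\eta,w^\flat)$ by $a_{T(s)}(w^\flat,\eta)$ with an error at most $CN^{1/2}\mu\,\UU(s)$. By \eqref{eq:form}, $\abs{a_{T(s)}(w^\flat,\eta)}\le C\Ra\,K/\mu$. This proves \eqref{eq:high}.

Now let $\mu\le M$. Then $\norm{w^\flat-w}\le CN^{1/2}\delta$, and the same argument, applied to $w^\flat-w$, gives
\begin{equation}\label{eq:unflat}
 \abs{a_{T(s)}(\eta,w^\flat-w)}\le C\bigl(N\Ra\,\delta+N^{1/2}M\,\UU(s)\bigr).
\end{equation}
It remains to replace $T(s)$ by $T_0$. For $g\in H^1_0$, the identity \eqref{eq:weak}, the bounds \eqref{eq:sizes} and \eqref{eq:Wsmall}, and $\tau^{1/2}\le\delta$ imply
\begin{equation}\label{eq:freeze}
 \abs{(T(s)-T_0,g)}\le C\delta\bigl(N\norm{\nabla g}_1+\Ra^{-1/2}\norm{\nabla g}+\norm g\bigr).
\end{equation}
Split $\eta=\eta'+\eta''$ with $\eta'\coloneqq P_{\le\mu}\eta$. We apply \eqref{eq:freeze} to $g=\eta''\cdot\nabla w_2$ and to $g=w\cdot\nabla\eta'_2$, both of which vanish on the plates. In both products the derivative falls on the factor of lower frequency, so that
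\[
 \norm{\eta''}\norm{\nabla^2w}+\norm w\norm{\nabla^2\eta'}\le C,
\]
and therefore $\norm{\nabla g}_1\le C$. By \eqref{eq:bernstein}, also $\norm{\nabla g}\le CN^{1/2}M$ and $\norm g\le CN^{1/2}$. Since $M\le\Ra^{1/2}$, we conclude that
\[
 \abs{a_{T(s)}(\eta'',w)-a_{T_0}(\eta'',w)}+\abs{a_{T(s)}(w,\eta')-a_{T_0}(w,\eta')}\le CN\Ra\,\delta.
\]
By Lemma~\ref{lem:swap}, we may exchange $w$ and $\eta'$ at the times $s$ and $0$, and replace $a_{T_0}(\eta,w)$ by $\langle A\eta,w\rangle$. The total cost is at most $CN^{1/2}M(\UU(s)+U)$, because $\norm{u[T_0]}_V\le U$. Together with \eqref{eq:flat} and \eqref{eq:unflat}, this proves \eqref{eq:low}.

\textbf{Step 3: high frequencies.} Let $\mu>M$, so that $P_\mu v_0=0$. Taking the supremum over unit vectors $w\in P_\mu V$ in \eqref{eq:representation}, and using \eqref{eq:high} and \eqref{eq:Y}, we find
\[
 \norm{P_\mu v(t)}\le\frac2\mu\norm{P_\mu v(t)}_V\le\frac C\mu\Bigl(I(t)+\mathcal H(t)+\min\Bigl\{NR\delta+\frac{RK}\mu+N^{1/2}\mu\delta,\ RK\Bigr\}Y(t)\Bigr).
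\]
We sum over $\mu>M$. We use the first entry of the minimum for $\mu\le R/\delta$, and the second entry otherwise. Since $R/\delta=\Ra/U\le\Ra$, there are at most $CN$ values of the first kind. Hence
\[
 \norm{v^>(t)}\le\frac CM\bigl(I(t)+\mathcal H(t)\bigr)+C\Bigl(\frac{NR\delta}M+\frac{RK}{M^2}+N^{3/2}\delta\Bigr)Y(t).
\]
Multiply by $\Ra\,K$ and integrate in time. The functions $I$, $\mathcal H$ and $Y$ are nondecreasing, and $RK/M\le CN^{-5/6}$ is small. The term containing $\mathcal H$ can therefore be absorbed, and \eqref{eq:parameters} yields
\begin{equation}\label{eq:H}
 \mathcal H(t)\le CI(t)+C\bigl(N^{-5/3}+N^2R\delta\bigr)Y(t)\le CI(t)+CN^{-5/3}Y(t).
\end{equation}

\textbf{Step 4: low frequencies.} Let $w\in P_{\le M}V$ with $\norm w_V=1$. Then $\sum_{\mu\le M}\norm{P_\mu w}_V\le CN^{1/2}$, and $\mathcal B_s$ depends linearly on $w$. Summing \eqref{eq:low} over $\mu$, and using \eqref{eq:Y} and $M\le2RN^{4/3}$, we obtain
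\[
 \Bigl\lvert\int_0^t\bigl[\mathcal B_s(v^<)-\langle Av^<,w\rangle\bigr]\,ds\Bigr\rvert\le C\bigl(N^{3/2}R\delta+NM\delta\bigr)Y(t)\le CN^{7/3}R\delta\,Y(t)\le CN^{-5/3}Y(t).
\]
We insert this estimate and \eqref{eq:H} into \eqref{eq:representation}, and take the supremum over $w$:
\[
 \Bigl\lVert v^<(t)-\sigma tv_0-A\int_0^tv^<(s)\,ds\Bigr\rVert_V\le CN^{-5/3}\bigl(\sigma t^{3/2}\tau^{-1/2}+Y(t)\bigr).
\]
After division by $\sigma$, this is \eqref{eq:volterra} with $\varepsilon=CN^{-5/3}$.\qed

\end{document}
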